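\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{claim}{Proposition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pf}{{\it Proof.}\, }
\newcommand{\fin}{\hspace*{\fill}\rule{3mm}{3mm}\par\medskip}

\begin{document}

\title{Classification of nonnegative solutions and the Hopf principle for
elliptic equations with non-Lipschitz nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nonnegative solutions of
$$-\Delta u=\lambda u^{\beta}-u^{\alpha},\qquad 0<\alpha<\beta<1,$$
vanishing on the boundary of a smooth bounded domain $\Omega\subset\R^n$,
$n\geq2$. For large $\lambda$ exactly one solution is positive, and it obeys
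the Hopf boundary principle. If $\Omega$ is star-shaped, every other solution
is a sum of disjoint translates of one compactly supported radial function.
In the plane this classification holds if and only if $\Omega$ is simply
connected.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain with $C^\infty$ boundary
and outer unit normal $\nu$. This paper is about the problem
\begin{equation}\label{P}
\left\{
\begin{array}{l}
-\Delta u=\lambda|u|^{\beta-1}u-|u|^{\alpha-1}u~~\mbox{in}~\Omega,\\[1mm]
u=0~~\mbox{on}~\partial\Omega,
\end{array}\right.
\end{equation}
where $0<\alpha<\beta<1$. By a {\it solution} we always mean a nonnegative weak
solution in $H^1_0:=H^1_0(\Omega)$. A solution is {\it flat} (non-regular, in the
terminology of \cite{IE}) if $\partial_\nu u=0$ on the whole of $\partial\Omega$.

D\'iaz and Hern\'andez \cite{DH} studied flat solutions for $n=1$. The main
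theorem of Il'yasov and Egorov \cite{IE} states that flat and non-flat solutions
coexist for large $\lambda$, provided that $\Omega$ is strictly star-shaped and
$n(1-\alpha)(1-\beta)>2(1+\alpha)(1+\beta)$. The flat solutions are in fact known
in every domain. By the results of \cite{GST,KKL,PS,ST,SZ}, they are sums of
rescaled translates of one radial function $U$, supported in a ball of radius
$R=R(n,\alpha,\beta)$; see Proposition \ref{known}.

Much less is known about the other solutions. Hern\'andez, Mancebo and Vega
\cite{HMV} found, for large $\lambda$, a positive solution with
$\partial_\nu u<0$ on $\partial\Omega$. D\'iaz, Hern\'andez and Il'yasov
\cite{DHI} studied least energy solutions under the hypotheses of \cite{IE}.
Bobkov, Dr\'abek and Il'yasov \cite{BDI} considered solutions whose normal
derivative vanishes on only a part of the boundary, in special domains and for
special values of $\lambda$.

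This leaves the question {\it of finding all solutions of (\ref{P}) for large
$\lambda$, and of deciding where each of them violates the Hopf principle}.
The answer depends on the domain, through the following two conditions.
\begin{itemize}
\item[(C)] There is $\varphi\in C^2(\overline\Omega)$ with $D^2\varphi$ positive
definite on $\overline\Omega$ and $\partial_\nu\varphi>0$ on $\partial\Omega$.
\item[(L)] $\Omega$ retracts onto a loop: there are continuous maps
$\gamma:S^1\to\Omega$ and $\theta:\Omega\to S^1$ with
$\theta\circ\gamma=\mathrm{id}$.
\end{itemize}
Let $\rho_\Omega$ be the inradius of $\Omega$, and put
$\lambda^*=(R/\rho_\Omega)^{2(\beta-\alpha)/(1-\alpha)}$. For each $\lambda>0$
there is a maximal solution $\bar u_\lambda$, possibly zero (Section 3).

\begin{thm}\label{main}
Let $n\geq2$ and $0<\alpha<\beta<1$.
\begin{itemize}
\item[\rm(i)] Nonzero flat solutions exist if and only if $\lambda\geq\lambda^*$,
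and there are infinitely many for $\lambda>\lambda^*$. There is $\lambda_*$ with
$0<\lambda_*<\lambda^*$ such that non-flat solutions exist if and only if
$\lambda\geq\lambda_*$.
\end{itemize}
Furthermore, there are $\Lambda>0$ and a nonempty relatively open set
$\Gamma\subset\partial\Omega$ such that the following holds for every
$\lambda\geq\Lambda$.
\begin{itemize}
\item[\rm(ii)] $\bar u_\lambda$ is the only solution that is positive in $\Omega$,
and $\partial_\nu\bar u_\lambda<0$ on $\partial\Omega$. Every other solution
satisfies $\partial_\nu u=0$ on $\Gamma$.
\item[\rm(iii)] If {\rm(C)} holds, every solution other than $\bar u_\lambda$ is
flat, and hence is a finite sum of disjoint rescaled translates of $U$.
Condition {\rm(C)} holds if $\Omega$ is star-shaped, and also if $n=2$ and
$\Omega$ is simply connected.
\item[\rm(iv)] If {\rm(L)} holds, there is a solution whose normal derivative
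vanishes on $\Gamma$ but not on the whole of $\partial\Omega$.
\end{itemize}
\end{thm}

\begin{cor}\label{plane}
Let $n=2$ and $\lambda\geq\Lambda$. Problem (\ref{P}) has exactly one non-flat
solution if and only if $\Omega$ is simply connected.
\end{cor}

The first sentence of (i) and the existence of the positive solution in (ii) are
known, as explained above. The new assertions are the strict inequality
$\lambda_*<\lambda^*$, the rest of (ii), and (iii) and (iv).

For (ii) and (iii) we move planes, in the manner of \cite{BN}, near the point
where $\varphi$ is largest on a component of $\{u>0\}$. Moving planes near convex
parts of a fixed boundary go back to \cite{FLN}, and they were used in \cite{DS}
for uniqueness in semipositone problems. Their use with non-Lipschitz
nonlinearities goes back to \cite{KKL,SZ}. Part (iv) adapts the idea of Bahri and
Coron \cite{BC} of increasing the number of bumps until they must interact. We
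combine bumps by taking maxima, and this reduces the topology to one computation
of a Brouwer degree.

{\bf Remark 1.1.}\, For $n\geq3$ there is no purely topological criterion: the
classification in (iii) fails for all large $\lambda$ in some domains
diffeomorphic to a ball (Section 6). We do not know whether (C) is necessary for
$n\geq3$, and we do not determine the best $\Lambda$.

{\bf Remark 1.2.}\, A nonzero flat solution is never a local minimizer of the
energy (Lemma \ref{erode}). This fact and the inequality $\lambda_*<\lambda^*$
contradict two earlier statements; we refer to the arXiv versions. In
\cite[Section 5]{IE} the flat solution is obtained as a minimizer on the Nehari
set at which the fibering map has positive second derivative, and such a point
would be a local minimizer. Theorems 1.1 and 1.2 of \cite{DHI}, which are used in
\cite{BDI}, would give $\lambda_*=\lambda^*$. We use no result of these three
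papers. The main theorem of \cite{IE} remains true, since it is contained in (i).

Section 2 describes the flat solutions and an iteration that lowers the energy.
Section 3 deals with the maximal solution, Section 4 with moving planes, and
Section 5 with domains satisfying (L). Theorem \ref{main} is proved in Section 6.
Condition (C) is verified in the appendix.

\section{Flat solutions and the energy}

For $\lambda\leq0$ the only solution is zero. For $\lambda>0$ we multiply $u$ by
$\lambda^{1/(\beta-\alpha)}$ and obtain the equivalent problem
\begin{equation}\label{Q}
-\eps^2\Delta u=f(u)~\mbox{in}~\Omega,\quad u=0~\mbox{on}~\partial\Omega,
\qquad \eps=\lambda^{-\frac{1-\alpha}{2(\beta-\alpha)}},
\end{equation}
where $f(t)=|t|^{\beta-1}t-|t|^{\alpha-1}t$. We work with (\ref{Q}) until
Section 6. Its energy is
$$E(u)=\int_\Omega\Big(\frac{\eps^2}{2}|\nabla u|^2-F(u)\Big)dx,
\qquad F(t)=\int_0^tf(s)\,ds.$$
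Put $\sigma=2/(1-\alpha)$ and $t_1=(\alpha/\beta)^{1/(\beta-\alpha)}<1$. Then
$f'<0$ on $(0,t_1)$ and $f'>0$ on $(t_1,\infty)$. Moreover
$\ell:=\sup_{t>0}f'(t)$ is finite, so
\begin{equation}\label{lip}
f(t)-f(s)\leq\ell(t-s)\quad\mbox{for }t\geq s.
\end{equation}
By elliptic regularity, solutions belong to $C^2(\overline\Omega)$ and are real
analytic where they are positive. Their gradient vanishes at interior zeros.

\begin{lem}\label{comp}
If $u$ is a solution and $K$ is a component of $\{u>0\}$, then $v=u\,1_K$ is a
solution.
\end{lem}
\pf The function $v$ is Lipschitz and vanishes on $\partial\Omega$. Since
$\nabla u=0$ on $\partial K\cap\Omega$, the gradient $\nabla v=1_K\nabla u$ is
locally Lipschitz in $\Omega$. Hence $\Delta v=0=f(v)$ almost everywhere outside
$K$, and the equation holds almost everywhere.\fin

We rely on the following known result.

\begin{claim}\label{known}
There are $R>0$ and a radial solution $U=U(|x|)\in C^2(\R^n)$ of
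$-\Delta U=f(U)$ with $U'<0$ on $(0,R)$ and $U=0$ on $[R,\infty)$. Every nonzero,
nonnegative, compactly supported $C^1$ weak solution of this equation in $\R^n$
with connected positivity set is a translate of $U$.
\end{claim}
Existence is proved in \cite{GST} and radial symmetry in \cite{SZ}. For $n\geq3$,
uniqueness follows from \cite{ST}, since $tf'/f$ decreases on $(1,\infty)$. For
$n=2$ it follows from \cite{PS}, whose condition $(F/f)'\geq0$ holds because
$$(1+\alpha)(1+\beta)(F/f)'=1+\alpha-(1-\beta+\alpha)s+s^2>0,
\qquad s=\frac{\beta-\alpha}{t^{\beta-\alpha}-1}.$$

Write $U_y(x)=U(|x-y|/\eps)$. A flat solution extends by zero to a solution in
$\R^n$. Hence, by Lemma \ref{comp} and Proposition \ref{known}, the flat solutions
are exactly the functions
\begin{equation}\label{sum}
U_{y_1}+\dots+U_{y_j},\quad j\geq0,\quad
\mbox{with disjoint open balls }B_{\eps R}(y_i)\subset\Omega.
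\end{equation}
The energy of (\ref{sum}) is $jE_0$, where $E_0=E(U_y)$ does not depend on $y$.

\begin{lem}\label{erode}
Let $B_{\eps R}(y)\subset\Omega$ and $U^s_y(x)=U(|x-y|/\eps+s)$. Then $E(U_y^s)$
is strictly decreasing in $s\in[0,R]$. In particular $E_0>0$, and no nonzero flat
solution is a local minimizer of $E$ in $H^1_0$.
\end{lem}
\pf Up to a positive factor, $E(U^s_y)$ equals
$\int_0^\infty(\frac12U'^2-F(U))\,r^{n-1}dr$, with $U$ evaluated at $r+s$. Since
$-f(U)=U''+(n-1)U'/(r+s)$, the derivative of this integral for $0<s<R$ is
$$\int_0^\infty\Big((U'^2)'+\frac{n-1}{r+s}U'^2\Big)r^{n-1}dr
=-(n-1)\int_0^\infty U'^2\Big(\frac1r-\frac1{r+s}\Big)r^{n-1}dr<0.$$
As $U^R_y=0$, we get $E_0>0$. Replacing one term of (\ref{sum}) by $U^s_{y_i}$,
with $s>0$ small, lowers the energy.\fin

Let $X=\{u\in L^2(\Omega):u\geq0\}$, with the $L^2$ norm $\|\cdot\|$. For $u\in X$
let $Su$ be the minimizer in $H^1_0$ of $v\mapsto E(v)+\frac\ell2\|v-u\|^2$. By
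(\ref{lip}) this functional is strictly convex, and $v=Su$ is the unique weak
solution of
\begin{equation}\label{S}
-\eps^2\Delta v+\ell v-f(v)=\ell u,\qquad v\in H^1_0.
\end{equation}
Since $\ell t-f(t)$ is nondecreasing, $S$ preserves order and is Lipschitz from
$X$ to $X\cap H^1_0$ with the $H^1_0$ norm. Its fixed points are the solutions of
(\ref{Q}). By minimality,
\begin{equation}\label{desc}
E(Su)+\tfrac\ell2\|Su-u\|^2\leq E(u)\quad\mbox{for }u\in X\cap H^1_0.
\end{equation}
As $E$ is coercive, the quantity
$$c(u)=\lim_{m\to\infty}E(S^mu)=\inf_{m\geq1}E(S^mu)$$
is finite. It is upper semicontinuous on $X$.

\begin{lem}\label{iter}
{\rm(a)} Let $u_m\in X\cap H^1_0$, with $E(u_m)$ bounded and
$E(u_m)-E(Su_m)\to0$. Then a subsequence converges in $X$ to a solution $w$, and
$E(u_m)\to E(w)$ along it. In particular, every orbit $(S^mu)$ has a cluster point
in $X$ that is a solution of energy $c(u)$.

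{\rm(b)} The set $\mathcal V=\{u\in X:S^mu\to0\}$ is open in $X$.

{\rm(c)} If $B_{\eps R}(y)\subset\Omega$, $v\in H^1_0$, $0\leq v\leq U_y$ and
$v\neq0$, then $E(v)>0$.
\end{lem}
\pf (a) The sequence is bounded in $H^1_0$, so we may assume that $u_m\to w$ in
$X$. Then $Su_m\to Sw$ in $H^1_0$, and $Sw=w$ by (\ref{desc}).

(b) Fix a subcritical Sobolev exponent $q>2$; then $f(t)t\leq|t|^q$. If $\|u\|$ is
small, then $v=Su$ is small in $H^1_0$, so
$\int f(v)v\leq\frac{\eps^2}2\|\nabla v\|^2$. Testing (\ref{S}) with $v$ and using
Poincar\'e's inequality gives $\|Su\|\leq C\|u\|$ with a constant $C<1$. Thus
$\mathcal V$ contains a neighbourhood of $0$. It is open because $S$ is
continuous.

(c) The orbit of $v$ stays between $0$ and $U_y$, and any solution in this range
is flat. By (a), $E(v)\geq c(v)\geq0$. If $E(v)=0$, then $Sv=v$ by (\ref{desc}),
so $v$ is a flat solution of zero energy, that is, $v=0$.\fin

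\section{The maximal solution}

Let $-\Delta e=1$ in $\Omega$ and $e=0$ on $\partial\Omega$. A {\it subsolution}
is a bounded nonnegative $\psi\in H^1_0$ with $-\eps^2\Delta\psi\leq f(\psi)$
weakly. Put $N=(\eps^{-2}\|e\|_\infty^\beta)^{1/(1-\beta)}$. Since
$f(t)\leq t^\beta$, we have $S(Ne)\leq Ne$. For the same reason every subsolution
satisfies $\psi\leq\eps^{-2}\|\psi\|_\infty^\beta e$, and hence $\psi\leq Ne$.
Also $\psi\leq S\psi$. Therefore $S^m(Ne)$ decreases to a solution $\bar u$ that
lies above every subsolution. This is the maximal solution.

For $\mu>1$ the function $V_\mu(x)=\mu^\sigma U(|x|/\mu)$ satisfies
\begin{equation}\label{V}
-\Delta V_\mu=f(V_\mu)-\eta V_\mu^\beta,\qquad
\eta=1-\mu^{-\sigma(\beta-\alpha)}>0.
\end{equation}

\begin{lem}\label{sub}
There is $R'<R$ such that $\bar u\neq0$ whenever $\eps R'\leq\rho_\Omega$.
\end{lem}
\pf Let $h=\eta t_1^\beta/\ell$ and $\psi=(V_\mu-h)^+$. Where $h<V_\mu\leq t_1$ we
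have $f(V_\mu-h)\geq f(V_\mu)$. Where $V_\mu>\max(h,t_1)$, (\ref{lip}) gives
$f(V_\mu-h)\geq f(V_\mu)-\eta V_\mu^\beta$. By (\ref{V}) and Kato's inequality,
$-\Delta\psi\leq f(\psi)$ weakly in $\R^n$.

Since $U(r)\leq C(R-r)^2$, the support of $\psi$ lies in a ball of radius
$R'=\mu(R-C'\sqrt h)$, with $C'>0$ independent of $\mu\in(1,2)$. As
$\mu\downarrow1$, $h$ is comparable to $\mu-1$. So $R'<R$ and $\psi\neq0$ for
$\mu$ close to $1$. If $y$ is the centre of a largest inscribed ball, then
$\psi((x-y)/\eps)$ is a nonzero subsolution.\fin

The next lemma uses a concavity argument of Krasnosel'ski\u{\i} type.

\begin{lem}\label{large}
For every $\rho>0$ there is $M>1$, independent of $\eps$, with the following
property. If a solution $u$ satisfies $u\geq M$ on a ball $B\subset\Omega$ of
radius $\rho$, then $u=\bar u$ and $u\geq\eps^{-2}e$.
\end{lem}
\pf Let $G$ be the Dirichlet Green operator of $-\Delta$. Every such $B$ contains
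a member of a fixed finite family of balls of radius $\rho/2$. So Hopf's lemma
gives $G1_B\geq c_\rho e$, with $c_\rho>0$ independent of $B$. The function
$g(t)=(1-\beta)t^\beta-t^\alpha$ is bounded below on $[0,\infty)$ by some $-C_0$,
and tends to $+\infty$. Choose $M>1$ so that $g+C_0\geq(C_0+1)/c_\rho$ on
$[M,\infty)$. Then $G(g(u))\geq e$.

Let $t\in[0,1]$ satisfy $u\geq t\bar u$. Then
$t\bar u^\beta\leq t^{1-\beta}u^\beta$ and $\bar u^\alpha\geq u^\alpha$. Using
$1-t^{1-\beta}\geq(1-\beta)(1-t)$, we find
$$-\eps^2\Delta(u-t\bar u)\geq(1-t^{1-\beta})u^\beta-(1-t)u^\alpha
\geq(1-t)g(u).$$
Hence $u-t\bar u\geq(1-t)\eps^{-2}e$. The choice $t=0$ gives $u\geq\eps^{-2}e$.
Since $\bar u\leq Ne$, the largest admissible $t$ cannot be smaller than $1$.\fin

\begin{cor}\label{neg}
For small $\eps$ we have $\bar u\geq\eps^{-2}e$ and $E(\bar u)<0$.
\end{cor}
\pf Take $\mu=\rho_\Omega/(\eps R)$ and $y$ as in Lemma \ref{sub}. By (\ref{V}),
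$V_\mu((x-y)/\eps)$ is a subsolution. So $\bar u\geq\mu^\sigma U(R/2)$ on a ball
of radius $\rho_\Omega/2$, and Lemma \ref{large} applies for small $\eps$. Next,
$E(\bar u)=\int(\frac12\bar uf(\bar u)-F(\bar u))$. The function
$\frac12tf(t)-F(t)$ is bounded above and tends to $-\infty$ as $t\to\infty$.
Hence $E(\bar u)\to-\infty$ as $\eps\to0$.\fin

\section{Moving planes at an exposed point}

Let $r,\kappa\in(0,1]$. We call a set $K\subset\Omega$ {\it $(r,\kappa)$-exposed}
if there are $p\in\overline K$ and a unit vector $\omega_0$ such that
\begin{align}
(x-p)\cdot\omega_0&\leq-\kappa|x-p|^2
&&\mbox{for }x\in\overline K,~|x-p|\leq r,\label{ex1}\\
\nu(y)\cdot\omega_0&\geq\kappa
&&\mbox{for }y\in\partial\Omega,~|y-p|\leq4r.\label{ex2}
\end{align}

\begin{lem}\label{expose}
Let $\varphi\in C^2(\overline\Omega)$ have positive definite Hessian on
$\overline\Omega$. Let $T\subset\overline\Omega$ be compact, with
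$\partial_\nu\varphi>0$ on $T\cap\partial\Omega$. Then there are $r,\kappa$ such
that every open set $K\subset\Omega$ for which $\max_{\overline K}\varphi$ is
attained at some $p\in T$ is $(r,\kappa)$-exposed.
\end{lem}
\pf Extend $\varphi$ so that $D^2\varphi\geq2c_0I>0$ near $\overline\Omega$. For
small $r$ and $x\in\overline K$ with $|x-p|\leq r$,
$$0\geq\varphi(x)-\varphi(p)\geq\nabla\varphi(p)\cdot(x-p)+c_0|x-p|^2.$$
As $K$ is open, this forces $\nabla\varphi(p)\neq0$. By compactness, after
decreasing $r$ we have $\nu(y)\cdot\nabla\varphi(p)\geq c_1>0$ for all $p\in T$
and $y\in\partial\Omega$ with $|y-p|\leq4r$. Take
$\omega_0=\nabla\varphi(p)/|\nabla\varphi(p)|$ and
$\kappa\leq\min(c_0,c_1)/\max_{\overline\Omega}|\nabla\varphi|$.\fin

\begin{claim}\label{key}
For all $r,\kappa\in(0,1]$ there is $\eps_0>0$ such that the following holds for
$\eps<\eps_0$. Let $u$ be a solution and $K$ an $(r,\kappa)$-exposed component of
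$\{u>0\}$. If $v=u\,1_K$ is not flat, then $u=\bar u$.
\end{claim}
\pf We take $p=0$, write $B_s=B_s(0)$, and put $\delta=\kappa r/2$ and
$h=\kappa r^2/4$.

{\it Step 1.} We show that for every unit vector $\omega$ with
$|\omega-\omega_0|\leq\delta$,
\begin{equation}\label{mono}
v(x-t\omega)\geq v(x)\quad\mbox{for }x\in K\cap B_{h/2},~0\leq t\leq h.
\end{equation}
For $\tau\geq-h$ define
$$C_\tau=\{x\in K\cap B_r:x\cdot\omega>\tau\},\qquad
x^\tau=x-2(x\cdot\omega-\tau)\omega.$$
By (\ref{ex1}), $x\cdot\omega\leq-2h$ on $\overline K\cap\partial B_r$. Thus
$\overline{C_\tau}\subset B_r$, and $\partial C_\tau$ lies in the union of
$\partial K$ and the plane $\{x\cdot\omega=\tau\}$. By (\ref{ex2}),
$\nu\cdot\omega>0$ on $\partial\Omega\cap B_{4r}$. So a point of
$\overline\Omega$ that moves within $B_{4r}$ in the direction $-\omega$ enters
$\Omega$ at once and stays there. Since $|x^\tau-x|\leq3r$ on
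$\overline{C_\tau}$, we conclude that
\begin{equation}\label{in}
x^\tau\in\Omega\quad\mbox{if }x\in\overline{C_\tau}\mbox{ and }x\cdot\omega>\tau.
\end{equation}
Put $w_\tau(x)=v(x^\tau)-v(x)$, so that $w_\tau\geq0$ on $\partial C_\tau$. On
$N_\tau=\{x\in C_\tau:w_\tau<0\}$, Lemma \ref{comp} and (\ref{lip}) give
$$\eps^2\int_{N_\tau}|\nabla w_\tau|^2\leq\ell\int_{N_\tau}w_\tau^2.$$
By the Faber--Krahn inequality, $N_\tau$ is empty if its measure is below a
positive constant independent of $\tau$.

For $\tau\geq r$ the set $C_\tau$ is empty. Let $\tau_1$ be the infimum of those
$\tau\geq-h$ for which $N_{\tau'}=\emptyset$ for all $\tau'\geq\tau$. By
continuity $w_{\tau_1}\geq0$ in $C_{\tau_1}$. Suppose that $\tau_1>-h$. If
$w_{\tau_1}>0$ in $C_{\tau_1}$, then $|N_\tau|\to0$ as $\tau\uparrow\tau_1$ by
dominated convergence, which contradicts the definition of $\tau_1$. So
$w_{\tau_1}$ vanishes somewhere in $C_{\tau_1}$. In this set
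$v(x^{\tau_1})\geq v(x)>0$, and $f$ is smooth on $(0,\infty)$. The strong maximum
principle therefore gives $w_{\tau_1}\equiv0$ on a component $Z$ of $C_{\tau_1}$.

Denote the reflection by a prime, so that $v(x')=v(x)$ on $\overline Z$. The set
$K\cap(\overline Z\cup\overline Z{}')$ is symmetric, nonempty and closed in $K$.
It is also open. Indeed, a point of $K\cap\overline Z$ off the plane lies in $Z$.
If the point is on the plane, a small half-ball centred at it lies in
$C_{\tau_1}$ and meets $Z$, hence lies in $Z$. As $K$ is connected,
$\overline K\subset\overline Z\cup\overline Z{}'$.

Since $v$ is not flat, $\nabla v(y)\neq0$ at some
$y\in\partial\Omega\cap\overline K$. By (\ref{in}), $y\in\overline Z$. Passing to
the limit from $Z$ shows that $\nabla v(y')$ is the mirror image of
$\nabla v(y)$. If $y$ is off the plane, then $y'$ is an interior zero of $v$ by
(\ref{in}), so $\nabla v(y)=0$. If $y$ is on the plane, then
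$\omega\cdot\nabla v(y)=0$. But $\nabla v(y)$ is parallel to $\nu(y)$ and
$\nu(y)\cdot\omega>0$, so again $\nabla v(y)=0$. This contradiction proves that
$\tau_1=-h$. Taking $\tau=x\cdot\omega-t/2$ gives (\ref{mono}).

{\it Step 2.} Fix $t_0\in(t_1,1)$. We show that, for small $\eps$, $v(q)>t_0$ at
some $q\in K\cap B_{h/8}$. Suppose not, and choose $y\in K\cap B_{h/16}$. Then
$\eps^2\Delta v\geq c_2v^\alpha$ in $D=\Omega\cap B_{h/16}(y)$, where
$c_2=1-t_0^{\beta-\alpha}$. The function
$$W(x)=A(|x-y|/\eps)^\sigma,\qquad A^{1-\alpha}\sigma(\sigma+n-2)=c_2,$$
satisfies $\eps^2\Delta W=c_2W^\alpha$. For small $\eps$ it is at least $t_0$ on
$\partial B_{h/16}(y)$, so $W\geq v$ on $\partial D$. By comparison
$v(y)\leq W(y)=0$, which is false.

{\it Step 3.} The cone
$\{-t\omega:0\leq t\leq h/4,~|\omega|=1,~|\omega-\omega_0|\leq\delta\}$ contains a
closed ball whose radius $\rho$ depends only on $r$ and $\kappa$. By (\ref{mono})
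and Step 2, $v>t_0$ on a closed ball $B\subset K\cap B_{h/2}$ of radius $\rho$.
Let $M$ be the constant of Lemma \ref{large} for this $\rho$, and let
$c_3=\min_{[t_0,M]}f'>0$.

Suppose that $v\leq M$ on $B$. By (\ref{mono}), $\zeta=-\partial_{\omega_0}v$ is
nonnegative on $B$, and
$$-\eps^2\Delta\zeta=f'(v)\zeta\geq c_3\zeta\quad\mbox{in }B.$$
Testing with the first Dirichlet eigenfunction of $B$ shows that $\zeta\equiv0$
in $B$ as soon as $\eps^2\lambda_1(B)<c_3$. By analyticity
$\partial_{\omega_0}v\equiv0$ in $K$. This is impossible, since $v>0$ in the
bounded set $K$ and $v=0$ on $\partial K$.

Hence $v>M$ at some point of $B$. Applying (\ref{mono}) at that point, we get
$u\geq v>M$ on a ball of radius $\rho$. Lemma \ref{large} gives $u=\bar u$. None
of the smallness conditions on $\eps$ depended on $u$, $K$ or $p$.\fin

\section{Domains that retract onto a loop}

\begin{claim}\label{loop}
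Assume {\rm(L)} and $\eps R<\dist(\gamma(S^1),\partial\Omega)$. Then (\ref{Q})
has a non-flat solution with $E\geq0$.
\end{claim}
\pf Suppose that every solution with $E\geq0$ is flat. Let $\mathcal F_j$ be the
set of sums (\ref{sum}) with $j$ terms. Fix $k\geq2$ so large that $\mathcal F_j$
is empty for $j\geq k$. By Lemma \ref{iter}(a), for every $u\in X$ either $c(u)<0$
or $c(u)=jE_0$ with $0\leq j<k$. We identify $S^1$ with the unit circle in
$\mathbb C$.

{\it Step 1: a family of test functions.} For $0<|z|\leq1$ put
$$b_z=U^{R(1-|z|)}_{\gamma(z/|z|)},\qquad\mbox{and}\quad b_0=0.$$
The map $z\mapsto b_z$ is continuous into $X$. Let $P\subset\mathbb C^k$ be the
compact set of those $a=(a_1,\dots,a_k)$ for which all roots $z_1,\dots,z_k$ of
$$z^k-a_1z^{k-1}+\dots+(-1)^ka_k$$
lie in the closed unit disc. Define $u_a=\max_ib_{z_i}\in X\cap H^1_0$. Since
roots depend continuously on coefficients, $a\mapsto u_a$ is continuous into $X$.

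For $1\leq j\leq k$ let $P_j=\{a\in P:a_i=0\mbox{ for }i>j\}$. If $a\in P_j$, we
number the roots so that $z_i=0$ for $i>j$; then $a_j=z_1\cdots z_j$. For
$w\in X\cap H^1_0$ we have
$$E(\max(w,b_z))=E(w)+E(b_z)-E(\min(w,b_z)).$$
By Lemma \ref{iter}(c), $E(\min(w,b_z))>0$ unless $\min(w,b_z)=0$. By Lemma
\ref{erode}, $E(b_z)\leq E_0$, with equality only for $|z|=1$. Induction gives
\begin{equation}\label{en}
E(u_a)\leq jE_0\quad\mbox{for }a\in P_j,
\end{equation}
with equality only if $|z_1|=\dots=|z_j|=1$ and
$u_a=\sum_{i\leq j}U_{\gamma(z_i)}\in\mathcal F_j$.

{\it Step 2: a phase at each critical level.} The sets
$A_j=\{a\in P:c(u_a)\geq jE_0\}$ are closed, and $A_k=\emptyset$. Fix $j$ with
$1\leq j<k$, and put $Y=A_j\setminus A_{j+1}$. We construct a continuous map
$\Phi:Y\to S^1$ such that
\begin{equation}\label{phase}
\Phi(a)=a_j\quad\mbox{for }a\in Y\cap P_j.
\end{equation}
We may assume that $Y\neq\emptyset$. The set $\mathcal F_j$ is compact in $X$, and
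$$\Theta(U_{y_1}+\dots+U_{y_j})=\theta(y_1)\cdots\theta(y_j)$$
is continuous on it. For some $\eta>0$, Tietze's theorem and normalization extend
$\Theta$ to a continuous map from $\{u\in X:\dist(u,\mathcal F_j)<2\eta\}$ to
$S^1$. By Lemma \ref{iter}(a) and (\ref{desc}), there is $\delta>0$ such that
\begin{equation}\label{near}
c(u)=jE_0,~E(u)<jE_0+\delta\quad\Longrightarrow\quad
\dist(u,\mathcal F_j)<\eta,~\|Su-u\|<\eta.
\end{equation}
The sets $Y_m=\{a\in Y:E(S^mu_a)<jE_0+\delta\}$, $m\geq1$, form an increasing
relatively open cover of $Y$. Take a locally finite partition of unity $(\chi_m)$
subordinate to it, and put $\tau=\sum_mm\chi_m$. Write $\tau(a)=m+s$, with $m$ an
integer and $0\leq s<1$. Some $\chi_i$ with $i\leq m$ is positive at $a$, so
$a\in Y_m$. By (\ref{near}), the continuous map
$$v(a)=(1-s)S^mu_a+sS^{m+1}u_a$$
stays within distance less than $2\eta$ of $\mathcal F_j$. Put
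$\Phi(a)=\Theta(v(a))$.

If $a\in Y\cap P_j$, then $jE_0=c(u_a)\leq E(u_a)$, so equality holds in
(\ref{en}). Thus $u_a$ is a fixed point of $S$ and $v(a)=u_a$. Therefore
$$\Phi(a)=\prod_{i\leq j}\theta(\gamma(z_i))=z_1\cdots z_j=a_j,$$
which is (\ref{phase}).

Let $d_j(a)=\min(1,\dist(a,A_{j+1}))$, with $d_j=1$ if $A_{j+1}$ is empty. Define
$$g_j=d_j\Phi~\mbox{ on }Y,\qquad g_j=0~\mbox{ on }A_{j+1},\qquad
g_j(a)=d_j(a)a_j~\mbox{ on }P_j.$$
By (\ref{phase}) these definitions agree. The function $g_j$ is continuous on each
of the closed sets $A_j$ and $P_j$, so it extends continuously to $P$. It does not
vanish on $A_j\setminus A_{j+1}$. Consequently the map
$$g=(g_1,\dots,g_{k-1},0):P\to\mathbb C^k$$
has no zero on $A_1$.

{\it Step 3: the degree.} Let $O=\{a\in P:u_a\in\mathcal V\}$. It contains $0$,
and it is relatively open in $P$ by Lemma \ref{iter}(b). If some root has modulus
$1$, then $u_a$ lies above a nonzero fixed point of $S$, so $a\notin O$. Hence $O$
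is a bounded open subset of $\mathbb C^k$, with $\overline O\subset P$.

Let $a\in\partial O$. Since $c(u_{a'})=0$ for $a'\in O$, upper semicontinuity gives
$c(u_a)\geq0$. If $c(u_a)=0$, then $0$ is a cluster point of the orbit of $u_a$.
The orbit then enters $\mathcal V$, so $a\in O$, which is false. Thus
$\partial O\subset A_1$, and $g\neq0$ on $\partial O$.

Now take $a\in\partial O$ and $0<t\leq1$. Let $j$ be the largest index with
$a_j\neq0$, so that $a\in P_j$. The $j$-th coordinate of $(1-t)g(a)+ta$ equals
$((1-t)d_j(a)+t)a_j$ if $j<k$, and $ta_k$ if $j=k$. In both cases it is nonzero.
By homotopy invariance,
$$\deg(g,O,0)=\deg(\mathrm{id},O,0)=1.$$
But $g$ takes values in a proper subspace of $\mathbb C^k$, so its degree is zero.
This contradiction proves the proposition.\fin

\section{Proof of Theorem \ref{main}}

{\it Part (i).} The inequality $\eps R\leq\rho_\Omega$ is equivalent to
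$\lambda\geq\lambda^*$, so the first assertion follows from (\ref{sum}).

Let $\lambda_*$ be the infimum of those $\lambda$ for which (\ref{P}) has a nonzero
solution. Testing (\ref{Q}) with such a solution gives
$\eps^2\lambda_1(\Omega)\leq\ell$, so $\lambda_*>0$. Lemma \ref{sub} gives
$\lambda_*<\lambda^*$. A solution of (\ref{P}) is a subsolution for every larger
$\lambda$, so $\bar u_\lambda$ is nondecreasing in $\lambda$. By the maximum
principle, a nonzero solution of (\ref{P}) has maximum at least
$\lambda^{-1/(\beta-\alpha)}$. By elliptic estimates, $\bar u_\lambda$ therefore
converges in $C^1(\overline\Omega)$ to a nonzero solution $w$ as
$\lambda\downarrow\lambda_*$. This solution is not flat, because
$\lambda_*<\lambda^*$. For $\lambda\geq\lambda_*$ we have $\bar u_\lambda\geq w$,
so $\bar u_\lambda$ is not flat either.

{\it Part (ii).} For large $\lambda$, Corollary \ref{neg} shows that
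$\bar u_\lambda$ is positive and has negative normal derivative. Let
$d=\max_{\overline\Omega}|x|$. At boundary points with $|y|=d$ we have
$\nu(y)=y/d$. So there is $\eta>0$ such that $y\cdot\nu(y)>0$ at all boundary
points with $|y|\geq d-\eta$. Put
$$\Gamma=\{y\in\partial\Omega:|y|>d-\eta\},\qquad
T=\{x\in\overline\Omega:|x|\geq d-\eta\}.$$
By Lemma \ref{expose} with $\varphi=|x|^2$, there are $r,\kappa$ such that every
open $K\subset\Omega$ whose closure meets $T$ is $(r,\kappa)$-exposed. Let
$\lambda>\lambda^*$ be so large that Proposition \ref{key} applies.

If $\partial_\nu u(y)\neq0$ at some $y\in\Gamma$, then near $y$ the domain
$\Omega$ is contained in one component $K$ of $\{u>0\}$. This component is exposed
and $u\,1_K$ is not flat, so $u=\bar u_\lambda$. If $u>0$ in $\Omega$, then $u$ is
not of the form (\ref{sum}), because $\eps R<\rho_\Omega$. Proposition \ref{key}
with $K=\Omega$ again gives $u=\bar u_\lambda$.

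{\it Part (iii).} Under (C), Lemma \ref{expose} with $T=\overline\Omega$ shows that
every nonempty open subset of $\Omega$ is $(r,\kappa)$-exposed, for fixed $r$ and
$\kappa$. A non-flat solution $u$ has a component $K$ for which $u\,1_K$ is not
flat. So $u=\bar u_\lambda$ for large $\lambda$, by Proposition \ref{key}. The
assertion about (C) is Lemma \ref{geom} below.

{\it Part (iv).} For large $\lambda$, Proposition \ref{loop} gives a non-flat
solution with $E\geq0$. It differs from the maximal solution by Corollary
\ref{neg}. By (ii), its normal derivative vanishes on $\Gamma$.\fin

{\it Proof of Corollary \ref{plane}.}\, If $\Omega$ is simply connected, apply
(iii). Otherwise some Jordan curve in $\Omega$ surrounds a point
$x_0\notin\Omega$. By the Schoenflies theorem, $\R^2\setminus\{x_0\}$ retracts onto
this curve. So (L) holds, and (iv) applies.\fin

We end with the example announced in Remark 1.1. Let $n\geq3$, and let $\Omega'$
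be the set of points at distance less than $1$ from the circle of radius $3$ about
the origin in the $(x_1,x_2)$-plane. Then $\Omega'$ satisfies (L), and its set
$\Gamma$ is a neighbourhood in $\partial\Omega'$ of the outer circle, of radius
$4$. Attach a thin smooth $2$-handle to $\Omega'$ along this circle, within
$\Gamma$. The resulting domain $\Omega$ is diffeomorphic to a ball. Extend by zero
the solution that (iv) provides in $\Omega'$. Since its normal derivative vanishes
on $\Gamma$, the extension solves (\ref{P}) in $\Omega$. It is neither positive nor
flat, and it exists for every large $\lambda$.

\section{Appendix A}

\begin{lem}\label{geom}
Condition {\rm(C)} holds if $\Omega$ is star-shaped, or if $n=2$ and $\Omega$ is
simply connected.
\end{lem}
\pf Let $b$ be the signed distance to $\partial\Omega$, negative inside. Choose
$\delta_0>0$ so that $b$ is smooth on $\{|b|\leq2\delta_0\}$, with $|D^2b|\leq C_1$
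there, and so that $b(x_0)<-2\delta_0$ at some point $x_0$. Fix a smooth function
$\chi$ on $\overline\Omega$ that equals $b$ near $\partial\Omega$, and $\eta>0$
with $\eta|D^2\chi|\leq1/2$. It suffices to find
$\varphi_1\in C^2(\overline\Omega)$ with
\begin{equation}\label{goal}
D^2\varphi_1\geq I~\mbox{ on }\overline\Omega,\qquad
\partial_\nu\varphi_1>-\eta~\mbox{ on }\partial\Omega,
\end{equation}
for then $\varphi=\varphi_1+\eta\chi$ satisfies (C). If $\Omega$ is star-shaped
about the origin, take $\varphi_1=|x|^2/2$.

Now let $\Omega$ be planar and simply connected. For $0<\delta<\delta_0$, the set
$J=\{b\leq\delta\}$ is a smooth closed Jordan domain. Let $d(x)$ be the distance
from $x$ to $x_0$ in the length metric of $J$; it is bounded independently of
$\delta$. With this metric $J$ is a CAT(0) space \cite[Theorem 2.1]{Bi}. The CAT(0)
inequality implies that $d^2/2-|x|^2/2$ is convex on every segment contained in
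$J$. We claim that
\begin{equation}\label{ang}
\nabla d\cdot\nabla b\geq-\sqrt{8C_1\delta}\quad
\mbox{almost everywhere in }\{|b|<\delta\}.
\end{equation}
Let $d$ be differentiable at $x$, with $|b(x)|<\delta$. The shortest path from $x$
to $x_0$ starts as a segment $x+t\xi$, where $\xi=-\nabla d(x)$ is a unit vector.
It remains straight until it reaches $\partial J$ or $x_0$. Suppose that
$\mu:=\xi\cdot\nabla b(x)>\sqrt{8C_1\delta}$. As long as $b\leq\delta$ and
$t\leq\mu/(2C_1)$, the function $b(x+t\xi)$ has derivative at least $\mu/2$. Since
$\mu^2/(4C_1)>2\delta$, the path reaches a point $y\in\partial J$ with
$\xi\cdot\nabla b(y)\geq\mu/2$.

Fix a small $\kappa>0$. For small $s>0$ let $y_1=y-s\xi$, and let $y_2$ be the
point of the path at arc length $\kappa s$ after $y$. The direction of $y_2-y_1$ is
close to $\xi$, so $b$ increases along $[y_1,y_2]$, and this segment lies in $J$.
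Minimality of the path gives $|y_2-y_1|=s+\kappa s$. Hence $y_2=y+\kappa s\xi$,
which lies outside $J$. This contradiction proves (\ref{ang}).

Let $\varphi_1$ be the mollification of $d^2/2$ at scale $\delta/2$. Then
$D^2\varphi_1\geq I$ on $\overline\Omega$. By (\ref{ang}) and the Lipschitz
continuity of $\nabla b$, we have $\partial_\nu\varphi_1\geq-C\sqrt\delta$ on
$\partial\Omega$, with $C$ independent of $\delta$. For small $\delta$ this gives
(\ref{goal}).\fin

\end{document}
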